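\documentclass[12pt]{amsart}
\usepackage[top=1in, bottom=1in, left=1.2in, right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\L}{\mathbb{L}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\orat}{\overline{\mathrm{rat}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}

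\begin{document}
\title[Indeterminacy and limit sets of iterate maps]{Indeterminacy Loci and Limit Sets of Iterate Maps in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iteration induces rational maps $\Phi_n:\orat^N_d\dasharrow\orat^N_{d^n}$ between the GIT compactifications of the moduli spaces of endomorphisms of $\P^N$. We determine their indeterminacy loci for all $N$, $d$ and $n$, in any characteristic. In characteristic zero, we show that these loci have codimension asymptotic to $d^N/N!$, uniformly in $n$. We also give the optimal lower bound for the dimension of the set of limits of $\Phi_n$ at a point of indeterminacy, and we prove that no algebraic compactification of moduli space resolves infinitely many of the maps $\Phi_n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field, and let $N\ge1$ and $d\ge2$. Denote by $V_d$ the space of tuples $F=(F_0,\dots,F_N)$ of degree $d$ forms in $N+1$ variables over $k$. The degree $d$ endomorphisms of $\P^N$ form an open subset of $\P(V_d)$, and their conjugacy classes form the moduli space $\rat^N_d$. The GIT quotient of $\P(V_d)$ by $\SL_{N+1}$ is a projective compactification $\orat^N_d$ of this moduli space \cite{Silverman98,PST09,Levy11}. For $n\ge2$, taking $n$-th iterates gives a rational map
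$$\Phi_n:\orat^N_d\dasharrow\orat^N_{d^n}$$
which is regular on $\rat^N_d$. We write $I(\Phi_n)$ for its indeterminacy locus.

Our first result identifies this locus. Throughout, $F^n\in V_{d^n}$ is the $n$-th iterate of $F$ as a polynomial self-map of $\A^{N+1}$, so common factors are not cancelled. We count the zero map as unstable.

\begin{introtheorem}\label{A}
Let $N\ge1$ and $d,n\ge2$. For every semistable $F\in V_d$, we have $[F]\in I(\Phi_n)$ if and only if $F^n$ is unstable. Moreover, $I(\Phi_n)$ is nonempty.
\end{introtheorem}

For $N=1$ and $k=\C$, this is the main theorem of Kiwi and Nie \cite[Theorem A]{KN}. It answered a question of DeMarco, who had settled the quadratic case \cite{DeMarco07}. Okuyama \cite[Theorem 3]{OkuyamaB} recently proved the case $N=1$ over any $k$, and replaced the constructions of \cite{KN} by a much simpler argument based on a dimension bound. As far as we know, the case $N\ge2$ has not been treated before. Our proof also rests on a dimension bound. It only needs one degenerate map with a semistable $n$-th iterate.

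\medskip
The next question is how badly $\Phi_n$ fails to extend. Let $\Gamma_n\subset\orat^N_d\times\orat^N_{d^n}$ be the closure of the graph of $\Phi_n$. We call the fiber of $\Gamma_n$ over $x\in\orat^N_d$ the \emph{limit set} of $\Phi_n$ at $x$, and denote it by $\Lambda_n(x)$. Over $\C$, it consists of all limits of $[f_j^n]$ along sequences $[f_j]\in\rat^N_d$ converging to $x$. Put
$$\kappa=\kappa(N,d,n)=\dim\orat^N_d-\dim I(\Phi_n).$$

\begin{introtheorem}\label{B}
For every $x\in I(\Phi_n)$, the limit set $\Lambda_n(x)$ is connected, and each of its irreducible components has dimension at least $\kappa-1$. There are points $x\in I(\Phi_n)$ at which $\Lambda_n(x)$ has pure dimension $\kappa-1$.
\end{introtheorem}

For $N=1$, Okuyama \cite[Corollary 4]{OkuyamaB} proved that $\dim I(\Phi_n)\le d-2$, with equality if and only if
\begin{equation}\label{range}
d\text{ is even,}\qquad\text{or}\qquad d\ge5\text{ is odd and }(4/d)^n<1/(d-3).
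\end{equation}
Since $\dim\orat^1_d=2d-2$, we obtain the following.

\begin{corollary}\label{line}
Let $N=1$ and $x\in I(\Phi_n)$. Every component of $\Lambda_n(x)$ has dimension at least $d-1$. This bound is attained for some $x$ exactly when \eqref{range} holds. If $d=3$, then $\Lambda_n(x)$ has pure dimension $3$.
\end{corollary}

For comparison, \cite[Theorem B]{KN} produces a curve in $\Lambda_n(x)$, assuming that $d\ge4$ and that $x$ has a representative with nonconstant induced map.

In higher dimension we determine $\kappa$, and hence the smallest dimension of a nontrivial limit set, asymptotically. This is the main work of the paper. Write
$$D(e)=\binom{N+e}{N}.$$

\begin{introtheorem}\label{C}
If $k$ has characteristic zero, then
$$\kappa(N,d,n)=\frac{d^N}{N!}+O\bigl(d^{N-1/2}\bigr),$$
where the implied constant depends only on $N$. In any characteristic, for $d\ge 2N+4$,
$$\frac{D(d-1)}{N+1}-\binom{N+1}{2}\le\kappa(N,d,n)\le (N+1)D(d)-ND(d-1).$$
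\end{introtheorem}

Thus, in characteristic zero, the ratio $\kappa/\dim\orat^N_d$ tends to $1/(N+1)$ as $d\to\infty$, uniformly in $n$. For $N\ge2$ we do not determine the exact value of $\kappa$, and in positive characteristic we only obtain its order of growth.

The one-dimensional theory is built on a formula for the depths of the finitely many holes of an iterate. For $N\ge2$ we work instead with divisorial valuations. We show that if some iterate of $F$ is unstable, then the Jacobian of $F$ vanishes to high order along such a valuation. We then differentiate this condition with respect to the coefficients of $F$ in order to count the constraints that it imposes.

\medskip
Our last result concerns resolving many iterate maps at once.

\begin{introtheorem}\label{D}
Let $N\ge1$ and $d\ge2$, and let $X$ be a complete variety with a birational map to $\orat^N_d$. Then the rational map $X\dasharrow\orat^N_{d^n}$ induced by $\Phi_n$ is a morphism for only finitely many $n$.
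\end{introtheorem}

For quadratic maps of $\P^1$, DeMarco \cite{DeMarco07} showed that no finite sequence of blow-ups resolves all the iterate maps; see also \cite[Theorem 5]{OkuyamaA}. In contrast, finitely many blow-ups suffice for complex polynomials of any given degree \cite{DeMarco08}. Theorem~\ref{D} shows that the tower of graphs whose inverse limit is studied in \cite{DeMarco07,KN25} does not stabilize in any degree. This cannot always be seen from the loci $I(\Phi_n)$: for $N=1$, we prove that they are eventually independent of $n$ if and only if $d$ is odd (Proposition~\ref{parity}).

\medskip
The sections are arranged as follows.

Section~\ref{prelim} recalls the stability criteria and shows that semistability is compatible with direct sums. This allows us to carry examples from $\P^1$ to $\P^N$.

In Section~\ref{locus} we realize $\Gamma_n$ as the blow-up of an explicit ideal and prove Theorems~\ref{A} and~\ref{B}. Section~\ref{codim} contains the proof of Theorem~\ref{C}, and Section~\ref{resolution} that of Theorem~\ref{D}.

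\section{Preliminaries}\label{prelim}

Sections~\ref{stable} and~\ref{holes} collect known facts and two examples. The lemma on direct sums is in Section~\ref{sums}.

\subsection{Stable and semistable maps}\label{stable}
The group $\SL_{N+1}$ acts on $V_d$ by conjugation. Its ring of invariants $R_d$ is a finitely generated normal graded domain, and $\orat^N_d=\operatorname{Proj}R_d$. This is a normal projective variety of dimension $(N+1)D(d)-(N+1)^2$; see \cite{Levy11,MFK}.

A map $F\in V_d$ is \emph{unstable} if every homogeneous invariant of positive degree vanishes at $F$, and \emph{semistable} otherwise. The quotient morphism $V_d^{ss}\to\orat^N_d$, $F\mapsto[F]$, is surjective. Its fiber through a stable map consists of the nonzero multiples of the conjugates of that map, and has dimension $(N+1)^2$.

We call $F$ \emph{degenerate} if its components have a common zero in $\P^N$. The degenerate maps form the image of the vector bundle $\{(F,p):F(p)=0\}$ over $\P^N$. Hence the boundary $\partial=\orat^N_d\setminus\rat^N_d$ is irreducible.

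A \emph{weight system} $w$ is a basis $y_0,\dots,y_N$ of the linear forms together with rational weights $w_0,\dots,w_N$. Its \emph{total weight} is $\sum w_i$. For a polynomial $P$, let $v_w(P)$ be the least weight of a monomial in the $y_i$ that occurs in $P$, with $v_w(0)=\infty$. We say that $w$ \emph{contracts} $F$ if
\begin{equation}\label{contract}
v_w(\ell\circ F)>v_w(\ell)\quad\text{for every nonzero linear form }\ell.
\end{equation}
It is enough to check this for $\ell=y_0,\dots,y_N$. The Hilbert--Mumford criterion \cite[Theorem 2.1]{MFK} takes the following form.

\begin{proposition}\label{HM}
Let $F\in V_d$.
\begin{enumerate}
\item $F$ is unstable if and only if it is contracted by a weight system of total weight $0$.
\item $F$ is not stable if and only if \eqref{contract} holds with $\ge$ in place of $>$ for some weight system of total weight $0$ whose weights are not all zero.
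\end{enumerate}
\end{proposition}

Adding a positive constant to all the weights preserves \eqref{contract}. So in (1) it suffices that the total weight be at most $0$.

\subsection{Holes and depths}\label{holes}
In this subsection $N=1$, and we follow DeMarco \cite{DeMarco05,DeMarco07}. Write a nonzero $F\in V_d$ as $F=H\widehat F$, where the components of $\widehat F$ are coprime. The self-map $\hat f$ of $\P^1$ defined by $\widehat F$ is the \emph{induced map}. The zeros of $H$ are the \emph{holes}, and the multiplicity $d_z(F)$ of $z$ as a zero of $H$ is its \emph{depth}. In any characteristic, Proposition~\ref{HM}(1) with weights $(1,-1)$ gives the criterion of \cite[Section 3]{DeMarco07}:

\begin{proposition}\label{depth}
A nonzero $F\in V_d$ is semistable if and only if all depths are at most $(d+1)/2$ and $\hat f$ fixes no hole of depth at least $d/2$.
\end{proposition}

By induction, $F^n=\prod_{j=0}^{n-1}(H\circ\widehat F^j)^{d^{n-1-j}}\cdot\widehat F^n$. When $F^n\neq0$, put $\delta_n(z)=d_z(F^n)/d^n$. If $\hat f$ is nonconstant and $m_z$ denotes the local degree at $z$, it follows that
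\begin{equation}\label{delta}
\delta_n(z)=\sum_{j=0}^{n-1}\frac{m_z(\hat f^j)}{d^j}\cdot\frac{d_{\hat f^j(z)}(F)}{d}.
\end{equation}
If $\hat f$ is constant, then either its value is a hole and $F^2=0$, or $\delta_n=\delta_1$ for all $n\ge1$.

\begin{lemma}\label{examples}
Let $N=1$.
\begin{enumerate}
\item For all $d,n\ge2$ there is a degenerate $F\in V_d$ such that $F^n$ is semistable.
\item Let $d$ be even. Suppose that $F$ has a single hole $h$, that $h$ has depth $d/2$, and that $h$ has exact period $q\ge2$ under $\hat f$. Then, for $n\ge1$, the map $F^n$ is semistable if and only if $n<q$. Such maps exist for arbitrarily large $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $\lambda,c_1,\dots,c_{d-1}\in k^\times$ such that the numbers $\lambda^{-j}c_i$, with $0\le j\le n$, are pairwise distinct. Let $F=\prod_i(x-c_iy)\cdot(\lambda x,y)$. The holes of $F^n$ have depth at most $d^{n-1}\le d^n/2$, and none is fixed by $z\mapsto\lambda^nz$. So $F^n$ is semistable.

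For (2), formula \eqref{delta} gives $\delta_n(h)=1/2$ for $n\le q$ and $\delta_n(h)>1/2$ for $n>q$. Since $\sum_z\delta_n(z)<1$, we have $\delta_n(z)<1/2$ for $z\neq h$. The equivalence now follows from Proposition~\ref{depth}. To obtain large periods, let $\zeta$ be a root of unity of large prime order. Take $h=\zeta$, with $\hat f(z)=\zeta z$ if $d=2$ and $\hat f(z)=z^{d/2}$ if $d\ge4$.
\end{proof}

\subsection{Direct sums}\label{sums}
Let $F$ and $F'$ be homogeneous polynomial self-maps, of the same degree $d\ge2$, of nonzero vector spaces $W$ and $W'$. Their \emph{direct sum} is $(F\oplus F')(u,u')=(F(u),F'(u'))$. On a one-dimensional space, semistable means nonzero, in agreement with Proposition~\ref{HM}(1).

\begin{lemma}\label{sum}
The map $F\oplus F'$ is semistable if and only if both $F$ and $F'$ are.
\end{lemma}

\begin{proof}
Suppose that $F$ is unstable. After lowering the weights slightly, we find a weight system of negative total weight that contracts $F$. Give all the coordinates of $W'$ the same small positive weight. The resulting system contracts $F\oplus F'$ and has negative total weight. The same argument applies if $F'$ is unstable.

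Conversely, suppose that $w$ has total weight $0$ and contracts $G=F\oplus F'$. The valuation $v_w$ defines a filtration on the linear forms. Any basis that splits this filtration, with the weights given by $v_w$, defines the same valuation and has the same total weight. Two filtrations of a vector space can be split simultaneously. So we may take the basis to be $y_1,\dots,y_a,z_1,\dots,z_b$, where the $z_j$ span the forms vanishing on $W$.

The polynomials $z_j\circ G$ involve only $z_1,\dots,z_b$, and they are the components of $F'$. Hence the weights of the $z_j$ contract $F'$. Setting $z_1=\dots=z_b=0$ in the polynomials $y_i\circ G$ gives the components of $F$ in the coordinates $y_i|_W$. Hence the weights of the $y_i$ contract $F$. One of these two systems has total weight at most $0$, so $F$ or $F'$ is unstable.
\end{proof}

For a pair $F$ of degree $d$ forms in $x_0,x_1$, we set
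$$F^\sharp=F\oplus(x_2^d,\dots,x_N^d).$$
Then $(F^\sharp)^n=(F^n)^\sharp$. Moreover, $F^\sharp$ is degenerate exactly when $F$ is, and semistable exactly when $F$ is.

\section{The indeterminacy locus and the limit sets}\label{locus}

In this section we prove Theorems~\ref{A} and~\ref{B}. The point is that the natural linear system defining $\Phi_n$ has no fixed component.

\subsection{The base ideal}
The map $V_d\to V_{d^n}$, $F\mapsto F^n$, is equivariant and homogeneous of degree
$$a_n=\frac{d^n-1}{d-1}.$$
So it pulls back invariants to invariants. In particular, $F$ is semistable whenever $F^n$ is.

Fix $m_n\ge1$ such that the $m_n$-th Veronese subrings of $R_d$ and $R_{d^n}$ are generated by invariants of degree $m_n$. A basis $s_0,\dots,s_r$ of the degree $m_n$ part of $R_{d^n}$ embeds $\orat^N_{d^n}$ in $\P^r$. The invariants
$$\sigma_i(F)=s_i(F^n)$$
are sections of the line bundle $\mathcal L=\cO(m_na_n)$ on $\orat^N_d$, and $\Phi_n=[\sigma_0:\dots:\sigma_r]$ on $\rat^N_d$. Let $\cI_n$ be the ideal sheaf of their common zeros. For semistable $F$, the point $[F]$ lies in the zero set $V(\cI_n)$ if and only if $F^n$ is unstable.

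\begin{proposition}\label{base}
We have $I(\Phi_n)=V(\cI_n)$, and $\Gamma_n$ is the blow-up of $\orat^N_d$ along $\cI_n$.
\end{proposition}

\begin{proof}
The graph of a rational map given by sections of a line bundle is always the blow-up of their base ideal. It is also clear that $I(\Phi_n)\subset V(\cI_n)\subset\partial$.

Let $F$ be as in Lemma~\ref{examples}(1). By Lemma~\ref{sum}, the point $[F^\sharp]$ belongs to $\partial\setminus V(\cI_n)$. As $\partial$ is irreducible, $V(\cI_n)$ has codimension at least $2$.

Suppose that $\Phi_n$ extends to a morphism $\phi:U\to\P^r$ on an open set $U$. Over $U\setminus V(\cI_n)$ there is an isomorphism $\phi^*\cO(1)\cong\mathcal L$ which takes the pulled back coordinates to $\sigma_0,\dots,\sigma_r$. Since $U$ is normal, this isomorphism and its inverse extend to $U$. The coordinates of $\P^r$ have no common zero, so the $\sigma_i$ have none in $U$.
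\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The equivalence follows from Proposition~\ref{base}. By Lemma~\ref{sum}, it suffices to prove nonemptiness for $N=1$. If $d\ge3$, let $F=(0,H)$, where $H$ has $d$ simple zeros and $H(0,1)=0$. This map is semistable and $F^2=0$. If $d=2$, apply Lemma~\ref{examples}(2) to $F=(xy,x^2)$, for which $q=2$.
\end{proof}

\subsection{Limit sets}

\begin{proof}[Proof of Theorem~\ref{B}]
The projection $\pi:\Gamma_n\to\orat^N_d$ is projective and birational, and its target is normal. By Zariski's main theorem, its fibers are connected.

By Proposition~\ref{base}, the set $E=\pi^{-1}(I(\Phi_n))$ is the support of an effective Cartier divisor. So it has pure dimension $\dim\orat^N_d-1$. Let $x\in I(\Phi_n)$. A component $C$ of $\Lambda_n(x)$ lies in some component $E'$ of $E$, and it is a component of a fiber of $E'\to\pi(E')$. Therefore
$$\dim C\ge\dim E'-\dim\pi(E')\ge\kappa-1.$$

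Now let $Y$ be a component of $I(\Phi_n)$ of maximal dimension, and let $x\in Y$ be general. Every component $E'$ of $E$ that meets $\pi^{-1}(x)$ satisfies $\pi(E')=Y$. Its fiber over $x$ has pure dimension $\dim E'-\dim Y=\kappa-1$.
\end{proof}

\section{Codimension of the indeterminacy locus}\label{codim}

Here we prove Theorem~\ref{C}. We work mostly with the closed cone
$$B_n=\{F\in V_d:F^n\text{ is unstable}\}.$$
The preimage of $I(\Phi_n)$ in $V_d^{ss}$ is $B_n\cap V_d^{ss}$, and every fiber of the quotient morphism has dimension at least $\dim V_d-\dim\orat^N_d$. Hence
\begin{equation}\label{upstairs}
\kappa\ge\codim_{V_d}B_n.
\end{equation}

\subsection{Bounds in arbitrary characteristic}
Both bounds come from linear subspaces of $V_d$ on which iteration is explicit.

\begin{lemma}\label{upper}
If $d\ge2N+4$, then $\kappa\le(N+1)D(d)-ND(d-1)$.
\end{lemma}

\begin{proof}
The maps $F=(0,x_0G_1,\dots,x_0G_N)$ form a subspace $W\subset V_d$ of dimension $ND(d-1)$, and they all satisfy $F^2=0$. We claim that such an $F$ is stable when $G_1$ defines a smooth hypersurface.

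Otherwise, take a weight system $w$ as in Proposition~\ref{HM}(2). Let $w_-<0$ be its least weight and $w_+\le-Nw_-$ its greatest. Let $y$ be a coordinate of weight $w_-$. The hypersurface is not singular at the point where all the other coordinates vanish. So $G_1$ contains a monomial divisible by $y^{d-2}$. Consequently
$$w_-\le v_w(x_1)\le v_w(x_0G_1)\le(d-2)w_-+2w_+\le(d-2-2N)w_-,$$
which is impossible for $d\ge2N+4$.

The stable maps thus form a dense open subset of $W$. By Theorem~\ref{A}, its image lies in $I(\Phi_n)$. This image has dimension at least $ND(d-1)-(N+1)^2$, and the bound follows.
\end{proof}

Let $\tau$ be the cyclic permutation of the variables $x_0,\dots,x_N$. For every monomial $\mathbf m$ of degree $e$,
\begin{equation}\label{cyclic}
\prod_{i=0}^N\tau^i(\mathbf m)=(x_0\cdots x_N)^e.
\end{equation}

\begin{lemma}\label{lower}
We have $\codim B_n\ge D(d-1)/(N+1)-\binom{N+1}{2}$.
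\end{lemma}

\begin{proof}
Let $W\subset V_d$ be the space of maps $H\cdot\mathrm{id}$, where $\deg H=d-1$. The $n$-th iterate of such a map is $H^{a_n}\cdot\mathrm{id}$. By Proposition~\ref{HM}, it is unstable if and only if $v_w(H)>0$ for some $w$ of total weight $0$.

Give $x_0,\dots,x_N$ weights $w_0\ge\dots\ge w_N$ with sum $0$. By \eqref{cyclic}, each $\tau$-orbit of monomials contains one of weight at most $0$. So the subspace $\{v_w(H)>0\}$ has codimension at least $D(d-1)/(N+1)$ in $W$. There are finitely many such subspaces, and each is preserved by a Borel subgroup, which has codimension $\binom{N+1}2$ in $\SL_{N+1}$. Since $B_n\cap W$ is the union of their translates, its codimension in $W$ satisfies the stated bound.

Every component $Z$ of $B_n$ is a cone, so it meets $W$. Hence $\codim_{V_d}Z\ge\codim_W(Z\cap W)$.
\end{proof}

\subsection{Strategy in characteristic zero}
For the rest of Section~\ref{codim}, all fields have characteristic zero. We will prove the following estimate.

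\begin{proposition}\label{sharp}
Let $M\ge1$ be an integer such that $e=d-1-(N+1)(M+1)$ is positive. Then, for all $n\ge2$,
$$\codim B_n\ge D(e)-\frac{N+1}{M+1}\,D(d+M).$$
\end{proposition}

In Section~\ref{jacobian} we attach to each $F\in B_n$ a valuation along which the Jacobian of $F$ is very small. When $F$ moves in $B_n$, the variations of its components nearly solve certain first order differential equations. In Section~\ref{counting} we show that, up to a small error in dimension, such approximate solutions are themselves small along the valuation. We also count the conditions that this imposes. These steps are combined in Section~\ref{assembly}.

We use some standard facts on log discrepancies over an algebraically closed field $K$. A \emph{divisorial valuation} over a smooth variety $X$ is a positive multiple $v=c\cdot\ord_E$ of the order of vanishing along a prime divisor $E$ of a smooth variety $Y$ with a birational morphism to $X$. Its \emph{log discrepancy} is $A(v)=c\,(1+\ord_EK_{Y/X})$. A pair $(X,\Delta)$ is \emph{log canonical} if $v(\Delta)\le A(v)$ for all such $v$. We write $J_F$ for the Jacobian determinant of $F$.
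\begin{enumerate}
\item[(L1)] Over $\A^{N+1}$, we have $A(v)\ge\sum v(x_i)$. Equality holds for monomial valuations with positive integer weights. See \cite[Section 2.3]{KM}.
\item[(L2)] If $J_F\ne0$ and $v$ is divisorial over $\A^{N+1}$, then so is the valuation $F_*v:P\mapsto v(P\circ F)$, and $A(F_*v)=A(v)+v(J_F)$. See the proof of \cite[Proposition 5.20]{KM}.
\item[(L3)] Let $H\neq0$ be a form of degree $(N+1)e$, with $e\ge1$. Blowing up the origin shows that $(\A^{N+1},\frac1e\operatorname{div}H)$ is log canonical if and only if $(\P^N,\frac1e\operatorname{div}H)$ is. In this case we call $H$ \emph{log canonical}. This is a Zariski open condition on $H$, by the semicontinuity of log canonical thresholds \cite[Section 9.5.D]{Lazarsfeld}.
\end{enumerate}

\subsection{A Jacobian inequality}\label{jacobian}
Note that $J_F$ has degree $(N+1)(d-1)$.

\begin{lemma}\label{lc}
If $J_F$ is nonzero and log canonical, then all iterates of $F$ are semistable.
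\end{lemma}

\begin{proof}
By (L2), we have $A(F_*v)\le d\,A(v)$ for every divisorial $v$ over $\A^{N+1}$. Hence $A(F^n_*v)\le d^nA(v)$.

Suppose that $F^n$ is unstable. Then it is contracted by a system of integer weights $w_i$ with sum $0$, on coordinates $y_i$. Choose an integer $c$ such that all $w_i+c$ are positive, and let $v$ be the monomial valuation with these weights. Then $A(v)=(N+1)c$ and $v(y_i\circ F^n)>w_i+cd^n$. By (L1),
$$A(F^n_*v)\ge\sum_iv(y_i\circ F^n)>(N+1)cd^n=d^nA(v),$$
a contradiction.
\end{proof}

For $N=1$ and $\hat f$ nonconstant, $J_F$ vanishes at $z$ to order $2d_z(F)+m_z(\hat f)-1$. So the lemma is a higher-dimensional form of the depth-multiplicity inequality of \cite[Section 3.2]{KN}. The dynamical use of (L2) is familiar from work of Favre and Jonsson \cite{FJ}. The link between log canonicity and GIT semistability is well known for hypersurfaces; see \cite{Hacking}. For nondegenerate maps, the log canonicity of the Jacobian is studied by Luo and Meng \cite{LM}.

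\subsection{Counting polynomials with large valuation}\label{counting}
Let $K[z]=K[z_1,\dots,z_N]$ and $\partial_l=\partial/\partial z_l$. Denote by $K[z]_{\le e}$ the space of polynomials of degree at most $e$, which has dimension $D(e)$. Fix a valuation $v=\ord_E$ over $\A^N_K$ and put $A=A(v)$.

\begin{lemma}\label{derivation}
Let $\theta$ be a derivation of the ring $K[z]$, not necessarily $K$-linear. Then $v(\theta h)\ge v(h)-A$ for all $h\in K(z)$.
\end{lemma}

\begin{proof}
Let $R$ be the valuation ring of $v$ and $\varpi$ a uniformizer. The module $\Omega_{R/K[z]}$ is the cokernel of a Jacobian matrix whose determinant has order $A-1$. So it is killed by $\varpi^{A-1}$. Consider the exact sequence
$$R\otimes_{K[z]}\Omega_{K[z]/\Z}\longrightarrow\Omega_{R/\Z}\longrightarrow\Omega_{R/K[z]}\longrightarrow0.$$
For $g\in R$, it gives $\varpi^{A-1}\,dg=\sum g_j\,dp_j$ with $g_j\in R$ and $p_j\in K[z]$. Hence $\varpi^{A-1}\theta g=\sum g_j\,\theta p_j$ lies in $R$. If $h=u\varpi^m$ with $u$ a unit, then $\theta h/h=\theta u/u+m\,\theta\varpi/\varpi$ has valuation at least $-A$.
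\end{proof}

\begin{lemma}\label{operator}
Let $P=b_0+\sum_{l=1}^Nb_l\partial_l$ be a differential operator with $b_l\in K(z)$ and $\min_{0\le l\le N}v(b_l)=0$. Let $\beta\in\Z\cup\{\infty\}$, and let $L\subset K[z]_{\le d}$ be a subspace such that $v(Ph)\ge\beta$ for all $h\in L$. For $M\ge1$, put $L'=\{h\in L:v(h)\ge\beta-MA\}$. Then
$$\dim L\le\dim L'+\frac{D(d+M)}{M+1}.$$
\end{lemma}

\begin{proof}
Suppose first that $v(b_l)>A$ for all $l\ge1$. Then $v(b_0)=0$, and Lemma~\ref{derivation} gives $v(Ph)=v(h)$. So $L'=L$.

Otherwise, choose $l\ge1$ with $v(b_l)$ minimal, so that $v(b_l)\le A$. Set $Q=b_l^{-1}P$ and $u=z_l$. Then
\begin{gather*}
v(Qg)\ge v(g)-A\quad\text{for }g\in K(z),\qquad v(Qh)\ge\beta-A\quad\text{for }h\in L,\\
Q(u^jh)=ju^{j-1}h+u^jQh.
\end{gather*}
Let $C$ be a complement of $L'$ in $L$. It suffices to show that the linear map
$$C^{M+1}\to K[z]_{\le d+M},\qquad(h_0,\dots,h_M)\mapsto\sum_ju^jh_j,$$
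is injective.

Suppose that $\sum_{j=0}^mu^jh_j=0$, where $h_j\in C$, $h_m\ne0$ and $m\le M$. Put
$$g_r=\sum_{j=r}^m\frac{j!}{(j-r)!}\,u^{j-r}h_j.$$
Then $g_0=0$, and $Qg_r-g_{r+1}$ is a combination of the $Qh_j$ with polynomial coefficients. Hence
$$v(g_{r+1})\ge\min\{v(g_r)-A,\ \beta-A\}.$$
By induction, $v(g_r)\ge\beta-rA$. Since $g_m=m!\,h_m$, we get $h_m\in L'\cap C=0$, a contradiction.
\end{proof}

The next lemma uses degeneration to monomials, as in work of de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}.

\begin{lemma}\label{conditions}
Let $e\ge1$, and let $\beta_0,\dots,\beta_N$ be integers with $\sum\beta_i>eA$. Put $W_i=\{h\in K[z]_{\le e}:v(h)\ge\beta_i\}$. Then
$$\sum_{i=0}^N\codim_{K[z]_{\le e}}W_i\ge D(e).$$
\end{lemma}

\begin{proof}
Identify $K[z]_{\le e}$ with the degree $e$ forms in $x_0,\dots,x_N$. Choose integer weights on the variables such that the degree $e$ monomials have distinct weights. Call the monomial of least weight in a form its initial monomial. The number of initial monomials occurring in a subspace equals its dimension.

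Suppose that the inequality fails. Then some monomial $\mathbf m$ has the property that, for every $i$, the monomial $\tau^i(\mathbf m)$ is the initial monomial of a form $H_i\in W_i$. Let $H=H_0\cdots H_N$. By \eqref{cyclic}, a one-parameter group of diagonal substitutions degenerates $H$, up to scalars, to $(x_0\cdots x_N)^e$. This limit is log canonical by (L1), so $H$ is log canonical by (L3). Therefore $\sum\beta_i\le v(H(1,z))\le eA$, contrary to the hypothesis.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}\label{assembly}
The idea of differentiating a vanishing condition in the parameter directions is borrowed from Ein, K\"uchle and Lazarsfeld \cite{EKL}.

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $Z$ be an irreducible component of $B_n$, and let $K$ be an algebraic closure of $k(Z)$. Let $F\in V_d\otimes K$ be the generic point of $Z$. Formation of invariants commutes with field extension, so $F^n$ is unstable over $K$. By Lemma~\ref{lc}, the form $J_F$ is zero or is not log canonical. After permuting the variables, we therefore have a valuation $v=\ord_E$ over the chart $\{x_0\ne0\}=\A^N_K$ such that
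\begin{equation}\label{large}
v(J_F(1,z))>(d-1)A,\qquad\text{where }A=A(v).
\end{equation}
Put $f_i=F_i(1,z)$.

We first express $\dim Z$ in terms of spaces of polynomials. The $K$-vector space $\cD$ of $k$-derivations of $K$ has dimension $\dim Z$. It acts on $K[z]$ through the coefficients, and this action commutes with the $\partial_l$. Set
$$\cD_i=\{\theta\in\cD:\theta f_0=\dots=\theta f_{i-1}=0\},\qquad L_i=\{\theta f_i:\theta\in\cD_i\}\subset K[z]_{\le d}.$$
Then $\cD_0=\cD$ and $L_i\cong\cD_i/\cD_{i+1}$. Also $\cD_{N+1}=0$, because the coefficients of $F$ generate $k(Z)$. Hence
\begin{equation}\label{tangent}
\codim Z=\sum_{i=0}^N\bigl(D(d)-\dim L_i\bigr).
\end{equation}

Next we bound $\dim L_i$. For $h\in K[z]$, let $\mathbf j(h)=(h,\partial_1h,\dots,\partial_Nh)$. Define $\omega_0=1$ and
$$\omega_i=\mathbf j(f_0)\wedge\dots\wedge\mathbf j(f_{i-1})\in{\textstyle\bigwedge^i}K[z]^{N+1},\qquad1\le i\le N+1.$$
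Let $v(\omega_i)$ be the least valuation of a coordinate of $\omega_i$. By Euler's identity, $J_F(1,z)$ is $d$ times the single coordinate of $\omega_{N+1}$.

Consider $i\le N$ with $\omega_i\neq0$, and put $\alpha_i=v(\omega_{i+1})-v(\omega_i)\in\Z\cup\{\infty\}$. For $\theta\in\cD_i$ we have $\theta\omega_{i+1}=\omega_i\wedge\mathbf j(\theta f_i)$. So Lemma~\ref{derivation} gives
$$v(\omega_i\wedge\mathbf j(h))\ge v(\omega_{i+1})-A\quad\text{for all }h\in L_i.$$
Choose a coordinate $(\omega_i)_T$ of least valuation, where $T\subset\{0,\dots,N\}$ has $i$ elements, and choose $l\notin T$. The formula
$$Ph=\frac{(\omega_i\wedge\mathbf j(h))_{T\cup\{l\}}}{(\omega_i)_T}$$
defines a differential operator of order at most one. Its coefficients have nonnegative valuation, and one of them is $\pm1$. Moreover, $v(Ph)\ge\alpha_i-A$ for $h\in L_i$. With $\beta_i=\alpha_i-(M+1)A$, Lemma~\ref{operator} yields
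\begin{equation}\label{Li}
\dim L_i\le\dim\{h\in K[z]_{\le d}:v(h)\ge\beta_i\}+\frac{D(d+M)}{M+1}.
\end{equation}

If $J_F=0$, there is $i\le N$ with $\omega_i\ne0$ and $\omega_{i+1}=0$. For this index $\beta_i=\infty$. Then \eqref{tangent} and \eqref{Li} give $\codim Z\ge D(d)-D(d+M)/(M+1)$, which is enough.

If $J_F\ne0$, all the $\alpha_i$ are defined and finite, and their sum is $v(J_F(1,z))$. By \eqref{large}, we have $\sum\beta_i>eA$. The codimension of $\{v\ge\beta_i\}$ in $K[z]_{\le d}$ is at least its codimension in $K[z]_{\le e}$. So \eqref{tangent}, \eqref{Li} and Lemma~\ref{conditions} give the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The bounds in arbitrary characteristic follow from \eqref{upstairs} and Lemmas~\ref{upper} and~\ref{lower}. The upper bound equals $d^N/N!+O(d^{N-1})$.

In characteristic zero and for large $d$, apply Proposition~\ref{sharp} with $M=\lceil\sqrt d\,\rceil$. Then $D(e)=d^N/N!+O(d^{N-1/2})$, and the subtracted term is $O(d^{N-1/2})$. None of these bounds involves $n$, so \eqref{upstairs} completes the proof.
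\end{proof}

\section{Simultaneous resolution}\label{resolution}

In this section we prove Theorem~\ref{D}. We begin with the dependence of $I(\Phi_n)$ on $n$, which explains why the proof uses the ideals $\cI_n$ and not only their zero sets.

\subsection{Growth of the indeterminacy loci}
The following result was known for $d=2$ \cite{DeMarco07,OkuyamaA} in characteristic zero, and for $d=3$ \cite[Theorem 2]{OkuyamaB}.

\begin{proposition}\label{parity}
Let $N=1$. The locus $I(\Phi_n)$ is independent of $n$ for large $n$ if and only if $d$ is odd.
\end{proposition}

\begin{proof}
For even $d$, use Theorem~\ref{A} and Lemma~\ref{examples}(2).

Let $d$ be odd. Maps with $F^2=0$ lie in every $B_n$, so we may assume that $F^2\neq0$. If $F^n$ is unstable, then $\delta_n(z)>1/2$ for some $z$, by Proposition~\ref{depth}. Conversely, suppose that $\delta_n(z)>1/2$. For $n'>n$, we have
$$d_z(F^{n'})\ge d^{n'-n}\,\frac{d^n+1}2>\frac{d^{n'}+1}2,$$
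so $F^{n'}$ is unstable. It therefore suffices to bound, in terms of $d$, the least $n$ with $\delta_n(z)>1/2$ whenever there is one. If $\hat f$ is constant, this $n$ is $1$. So assume that $1\le\deg\hat f\le d-1$.

Let $j_1<\dots<j_r=n-1$ be the times $0\le j<n$ at which $\hat f^j(z)$ is a hole. Put $j_0=-1$ and $\delta_0=0$. For $0\le i<r$ and $j=j_i+1$, formula \eqref{delta} and the oddness of $d$ give
$$\frac1{2d^{j}}\le\frac12-\delta_j(z)<\delta_n(z)-\delta_j(z)\le\frac{m_z(\hat f^{j_{i+1}})}{d^{j_{i+1}}}\le\Bigl(1-\frac1d\Bigr)^{j_{i+1}}.$$
By induction, $j_i$ is bounded in terms of $d$ and $i$. This bounds $n$ if $r\le d$.

If $r>d$, then two of the holes $\hat f^{j_1}(z),\dots,\hat f^{j_d}(z)$ coincide. So $z$ is preperiodic, with preperiod and period bounded in terms of $d$. This leaves finitely many possibilities for the sequence of depths and local degrees along the orbit of $z$. By \eqref{delta}, that sequence determines $n$.
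\end{proof}

\subsection{A degenerating family}
Let $\L=k((t^{\Q}))$ be the field of Hahn series. It is algebraically closed, and its valuation $\ord$ has residue field $k$. Let $\cO_\L$ be its valuation ring. We say that a map over $\L$ has \emph{semistable reduction} if its coefficients lie in $\cO_\L$ and their residues define a semistable map over $k$.

Let $d\ge3$. Fix a form $C\in k[x,y]$ of degree $d-1$ with simple zeros, such that $C(0,1)=1$ and $C(1,0)\neq0$. For rational $s>0$, consider the nondegenerate map
$$F_s=\bigl(t\,x^2y^{d-2},\ xC(x,y)+t^sy^d\bigr).$$
Define $c_1=0$ and $c_{j+1}=dc_j+j$. The next lemma shows that, for $s$ in a suitable interval, the $n$-th iterate is the first whose normalization depends on $s$.

\begin{lemma}\label{family}
Let $n\ge2$ and $n-2<s<n-1$. Then $t^{-c_j}F_s^j$ has semistable reduction for $1\le j<n$, and so does $t^{-dc_{n-1}-s}F_s^n$.
\end{lemma}

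\begin{proof}
Extend $\ord$ to $\L(x,y)$ by the Gauss valuation, and write $o(1)$ for terms of positive order. Put $\xi=x^2y^{d-2}$ and $\eta=xC$. Recall that $a_j=(d^j-1)/(d-1)$, and let
$$\eta_j=\xi^{a_{j-1}}\,\eta^{\,d^{j-1}-a_{j-1}}.$$
Then $\eta_1=\eta$ and $\eta_{j+1}=\eta_j^d\,\xi/\eta$.

Write $F_s^j=(X_j,Y_j)$ and $u_j=X_j/Y_j$. We have
\begin{equation}\label{recursion}
X_{j+1}=tu_j^2\,Y_j^d,\qquad Y_{j+1}=\bigl(u_jC(u_j,1)+t^s\bigr)Y_j^d.
\end{equation}
We claim that, for $1\le j<n$,
$$u_j=t^j\bigl(\xi/\eta+o(1)\bigr),\qquad Y_j=t^{c_j}\bigl(\eta_j+o(1)\bigr).$$
This holds for $j=1$. If it holds for some $j\le n-2$, then $j<s$. So $u_jC(u_j,1)+t^s=u_j(1+o(1))$, and \eqref{recursion} gives the claim for $j+1$.

For $j=n-1$, the term $t^s$ dominates instead. Thus $Y_n=t^{dc_{n-1}+s}(\eta_{n-1}^d+o(1))$ and $\ord X_n>\ord Y_n$. The reductions in the statement are therefore $(0,\eta_j)$ and $(0,\eta_{n-1}^d)$.

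The form $\eta_j$ vanishes to order $a_j$ at $x=0$, to order $(d-2)a_{j-1}$ at $y=0$, and to order at most $d^{j-1}$ elsewhere. All these orders are at most $a_j$, and $a_j<d^j/2$ since $d\ge3$. So every hole of each reduction has depth less than half the degree. Proposition~\ref{depth} now applies.
\end{proof}

\subsection{Proof of Theorem~\ref{D}}
Replacing $X$ by the normalization of the graph of $X\dasharrow\orat^N_d$, we may assume that $X$ is normal and that we have a proper birational morphism $\pi:X\to\orat^N_d$. Let $S$ be the set of $n\ge2$ for which $\Phi_n\circ\pi$ extends to a morphism.

For $n\in S$, the morphism $\pi$ factors through $\Gamma_n$. By Proposition~\ref{base}, we have $\cI_n\cO_X=\cO_X(-E_n)$, where $E_n$ is an effective Cartier divisor with support $\pi^{-1}(I(\Phi_n))$. Let $\rho$ be the number of prime divisors of $X$ contained in $\pi^{-1}(\partial)$. Every $E_n$ is a combination of these.

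\medskip
Suppose that $d=2$. The sets $I(\Phi_n)=\pi(\operatorname{Supp}E_n)$, for $n\in S$, take at most $2^\rho$ values. On the other hand, let $F$ be as in Lemma~\ref{examples}(2), with period $q$. Then $[F^\sharp]\in I(\Phi_n)$ if and only if $n\ge q$. Since $q$ can be arbitrarily large, each $I(\Phi_n)$ differs from $I(\Phi_{n'})$ for all large $n'$. Hence $S$ is finite.

\medskip
Suppose that $d\ge3$. We show that the divisors $E_n$, for $n\in S$, are linearly independent. This gives $\#S\le\rho$.

Let $G\in V_d\otimes\L$ be nondegenerate with semistable reduction. It defines a morphism $\operatorname{Spec}\cO_\L\to\orat^N_d$. Since $\pi$ is proper and surjective and $\L$ is algebraically closed, this morphism lifts to $\gamma:\operatorname{Spec}\cO_\L\to X$. For $j\in S$, let $\varepsilon_j(G)$ be the order of the pullback under $\gamma$ of a local equation of $E_j$. By the definition of $\cI_j$,
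$$\varepsilon_j(G)=\min\{\ord\sigma(G^j):\sigma\in R_{d^j}\text{ homogeneous of degree }m_j\}.$$
Any relation $\sum b_jE_j=0$ with integer coefficients implies $\sum b_j\varepsilon_j(G)=0$.

Suppose that there is a nontrivial relation, and let $n$ be the largest index with $b_n\neq0$. Take $G=F_s^\sharp$ with $n-2<s<n-1$. It is nondegenerate, and it has semistable reduction by Lemmas~\ref{family} and~\ref{sum}.

To compute $\varepsilon_j(G)$, assume that $t^{-c}F_s^j$ has semistable reduction, and put
$$c'=\frac{2c}{N+1},\qquad\lambda=\frac{c'-c}{d^j-1},\qquad\mu=\frac{c'}{d^j-1}.$$
The matrix $g=\operatorname{diag}(t^\lambda,t^\lambda,t^\mu,\dots,t^\mu)$ has determinant $1$, and
$$g^{-1}\circ G^j\circ g=t^{c'}\,(t^{-c}F_s^j)^\sharp.$$
By Lemma~\ref{sum}, the map $(t^{-c}F_s^j)^\sharp$ has semistable reduction. Hence $\varepsilon_j(G)=m_jc'$. Lemma~\ref{family} now gives
$$\varepsilon_j(F_s^\sharp)=\frac{2m_jc_j}{N+1}\quad\text{for }j<n,\qquad\varepsilon_n(F_s^\sharp)=\frac{2m_n(dc_{n-1}+s)}{N+1}.$$
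So $\sum b_j\varepsilon_j(F_s^\sharp)$ is a nonconstant function of $s$. This contradicts the relation. \qed

\begin{thebibliography}{99}

\bibitem{dFEM} T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. 13 (2004), 603--615.

\bibitem{DeMarco05} L.~DeMarco, \emph{Iteration at the boundary of the space of rational maps}, Duke Math. J. 130 (2005), 169--197.

\bibitem{DeMarco07} L.~DeMarco, \emph{The moduli space of quadratic rational maps}, J. Amer. Math. Soc. 20 (2007), 321--355.

\bibitem{DeMarco08} L.~DeMarco, \emph{Finiteness for degenerate polynomials}, arXiv:math/0608800.

\bibitem{EKL} L.~Ein, O.~K\"uchle and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995), 193--219.

\bibitem{FJ} C.~Favre and M.~Jonsson, \emph{Eigenvaluations}, Ann. Sci. \'Ecole Norm. Sup. (4) 40 (2007), 309--349.

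\bibitem{Hacking} P.~Hacking, \emph{Compact moduli of plane curves}, Duke Math. J. 124 (2004), 213--257.

\bibitem{KN} J.~Kiwi and H.~Nie, \emph{Indeterminacy loci of iterate maps in moduli space}, arXiv:1812.04094.

\bibitem{KN25} J.~Kiwi and H.~Nie, \emph{Compactifications and measures for rational maps}, arXiv:2412.19651.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Lazarsfeld} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{Levy11} A.~Levy, \emph{The space of morphisms on projective space}, Acta Arith. 146 (2011), 13--31.

\bibitem{LM} Y.~Luo and S.~Meng, \emph{Log Calabi--Yau structure for endomorphisms on $\mathbf P^n$}, arXiv:2608.02114.

\bibitem{MFK} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem{OkuyamaA} Y.~Okuyama, \emph{Intrinsic semistable reduction loci for the iterations of non-archimedean quadratic rational functions and moduli-theoretic applications}, arXiv:2603.03709.

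\bibitem{OkuyamaB} Y.~Okuyama, \emph{Intrinsic reduction data and the loci related to indeterminacy of iterate maps for rational functions}, arXiv:2611.16784.

\bibitem{PST09} C.~Petsche, L.~Szpiro and M.~Tepper, \emph{Isotriviality is equivalent to potential good reduction for endomorphisms of $\P^N$ over function fields}, J. Algebra 322 (2009), 3345--3365.

\bibitem{Silverman98} J.~H.~Silverman, \emph{The space of rational maps on $\P^1$}, Duke Math. J. 94 (1998), 41--77.

\end{thebibliography}
\end{document}
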